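\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lg}{\mathcal{L}(\gamma)}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{\large\bf Convolution powers, random sums and convolution roots\\ of long-tailed and exponential-type distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\small\bf Abstract}\end{center}
{\small
Let $F$ be a distribution on the real line. We prove that if $F^{*n}$ is long-tailed, then so is the compound distribution $F^{*\tau}$ for every counting variable $\tau$ with $\Pp(\tau\ge n)>0$. This removes the restriction on the tail of $\tau$ from a theorem of Xu, Foss and Wang. For $F\in\Lg$ with $\gamma>0$, we find a necessary and sufficient condition on $\tau$ for $F^{*\tau}\in\Lg$. We also show, for all $\gamma\ge0$ and with no further assumption, that $F^{*n}\in\Lg$ implies $F^{*k}\in\Lg$ for all $k\ge n$. Every $n$ occurs as the first such exponent, even with generalised subexponential $F^{*n}$. Finally, we describe all possible sets of times at which a L\'evy process has its distribution in $\Lg$. It follows that the Embrechts--Goldie conjecture is false for infinitely divisible distributions, but true for those that are generalised subexponential. The latter statement proves two hypotheses of Watanabe.
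}

\section{Introduction}

Distributions in this paper are on the real line unless stated otherwise. For a distribution $F$ we write $\ov F(x)=F(x,\infty)$ and $\wh F(z)=\int e^{zy}F(dy)$, and $F^{*k}$ is its $k$-th convolution power. Unspecified limits refer to $x\to\infty$, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$. The indicator of $A$ is $\I(A)$.

Fix $\gamma\ge0$ and put
\[
\Delta_tg(x)=e^{\gamma t}g(x+t)-g(x).
\]
The class $\Lg$ consists of all $F$ such that $\ov F>0$ and $\Delta_t\ov F(x)=o(\ov F(x))$ for every $t>0$. The members of $\LL=\LL(0)$ are called {\it long-tailed}; for them a single $t>0$ is enough. A distribution is {\it generalised subexponential}, $F\in\OS$, if $\ov F>0$ and $\ov{F^{*2}}(x)=O(\ov F(x))$. For a counting random variable $\tau$ with $p_k=\Pp(\tau=k)$, let $F^{*\tau}=\sum_{k\ge0}p_kF^{*k}$.

Embrechts and Goldie \cite{EG80} proved that $\Lg$ is closed under convolution. Cline \cite{Cl} asserted that $F\in\Lg$ implies $F^{*\tau}\in\Lg$ in general, but for $\gamma>0$ this already fails for geometric sums of exponential variables. Albin \cite{Al} proposed a correction under the condition $\Pp(\tau>ax)=o(\ov F(x))$ for all $a>0$. For $\gamma=0$, Leipus and \v{S}iaulys \cite{LS} gained a factor $x^{1/2}$ in this condition. Xu, Foss and Wang \cite[Theorem 2.1 and Corollary 2.1]{XFW} then proved that $F^{*\tau}\in\LL$ whenever $F^{*n}\in\LL$, $\Pp(\tau\ge n)>0$ and
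\begin{equation}\label{old}
\Pp(\tau>ax)=o\big(x^{1/2}\,\ov{F^{*n}}(x)\big)\quad\mbox{for all }a>0.
\end{equation}
For $\gamma>0$, Watanabe and Yamamuro \cite{WY} noted a gap in the proof in \cite{Al}, and established closure under a condition that holds when $p_{k+1}/p_k\to0$. See also \cite{DMS,XWCY}.

In the opposite direction, Embrechts and Goldie \cite{EG80,EG82} conjectured that $F^{*n}\in\Lg$ implies $F\in\Lg$. This was disproved by Shimura and Watanabe \cite{SWb}. Counterexamples with $F^{*2}\in\Lg\cap\OS$ are given in \cite[Theorem 2.2]{XFW} for $\gamma=0$ and in \cite{XWCY,W19} for $\gamma>0$. They lead to three questions.

\medskip
{\bf Question 1.} If $F^{*n}\in\Lg$, for which $\tau$ is $F^{*\tau}\in\Lg$?

{\bf Question 2.} What can the set $\{k\ge1:F^{*k}\in\Lg\}$ be?

{\bf Question 3.} For an infinitely divisible $\mu$, what can $T(\mu,\gamma)=\{t>0:\mu^{*t}\in\Lg\}$ be?
\medskip

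It is shown in \cite{XFW} that $F^{*n}\in\LL$ implies $F^{*(n+1)}\in\LL$. For $\gamma>0$ the corresponding implication was obtained in \cite[Section 2]{XWCY} under additional assumptions on $\ov F$. Its special case for infinitely divisible $F\in\OS$ is Hypothesis I of Watanabe \cite{W2H}. His Hypothesis II is the Embrechts--Goldie conjecture for the same distributions. Both are left open in \cite{W2H} for $\gamma>0$; partial results are given there and in \cite{CWX}.

We answer Questions 2 and 3 completely. We answer Question 1 for all $\tau$ with $\Pp(\tau\ge n)>0$ when $\gamma=0$ or $n=1$, and otherwise under a side condition that cannot be omitted.

Section 2 contains the statements and comments on them. The closure results are proved in Section 3 and the examples are constructed in Section 4. The Appendix concerns non-identically distributed summands.

\section{Main results and related discussions}

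Let $X_1,X_2,\ldots$ be independent with distributions $F_1,F_2,\ldots$, and let $H_k$ be the distribution of $S_k=X_1+\cdots+X_k$. Put $H_\tau=\sum_kp_kH_k$. In our first theorem all $F_i$ equal $F$.

\begin{thm}\label{main}
Let $\gamma\ge0$, $n\ge1$ and $F^{*n}\in\Lg$. Put $m=\wh F(\gamma)\in(0,\infty]$.\\
(1) $F^{*k}\in\Lg$ for all $k\ge n$.\\
(2) If $\gamma=0$, then $F^{*\tau}\in\LL$ for every $\tau$ with $\Pp(\tau\ge n)>0$.\\
(3) Let $\gamma>0$ and $\Pp(\tau\ge n)>0$, and let one of the following hold:

(a) $p_k=0$ for $1\le k<n$ (no restriction if $n=1$);

(b) $\Pp(\tau\ge2n-1)>0$ and $m=\infty$;

(c) $\Pp(\tau\ge2n-1)>0$, $m<\infty$ and $\wh F(\gamma+iu)\ne0$ for all real $u$.\\
Then $F^{*\tau}\in\Lg$ if and only if, with $1/\infty=0$,
\begin{equation}\label{root}
\limsup_{k\to\infty}p_k^{1/k}\le1/m.
\end{equation}
\end{thm}

\begin{remark}
Part (2) shows that \eqref{old} is superfluous, both in \cite[Corollary 2.1(3)]{XFW} and in \cite[Theorem 2.2(2)]{XFW}. Condition \eqref{root} is void when $m\le1$, in particular when $\gamma=0$. For $\gamma>0$ it is equivalent to $\E e^{sS_\tau}<\infty$ for all $0\le s<\gamma$. So a random sum of variables from $\Lg$ leaves this class only by losing an exponential moment of order less than $\gamma$. The condition of \cite{Al} corresponds to $p_k^{1/k}\to0$, which is sharp exactly when $m=\infty$.
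\end{remark}

\begin{remark}
Some side condition is needed in (3). Watanabe \cite{W19} constructed $F\in\OS\setminus\Lg$ on the half-line with $F^{*2}\in\Lg$. For this $F$ and $\tau$ uniform on $\{1,2,3\}$ we have $\ov{F^{*\tau}}\asymp\ov F$ and, by (1), $\Delta_t\ov{F^{*\tau}}=\frac13\Delta_t\ov F+o(\ov F)$. Hence $F^{*\tau}\notin\Lg$. The proof of (3) shows that the terms with $k<n$ are the only possible obstruction besides \eqref{root}.
\end{remark}

Part (2) will be deduced from a result for non-identically distributed summands. Let $Q(F,h)=\sup_xF[x,x+h]$ be the concentration function.

\begin{thm}\label{noniid}
Let $H_k\in\LL$ for all $k\ge n$. Suppose that for each $\eps>0$ there is $C$ with
\begin{equation}\label{unif}
H_k(x,x+1]\le\eps\ov{H_k}(x)\quad\mbox{for all }k\ge n,\ x\ge Ck,
\end{equation}
and that, for some $h>0$,
\begin{equation}\label{KR}
\liminf_{k\to\infty}\frac1k\sum_{i=1}^k\big(1-Q(F_i,h)\big)>0.
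\end{equation}
Then $H_\tau\in\LL$ for every $\tau$ with $\Pp(\tau\ge n)>0$.
\end{thm}

\begin{remark}\label{sharp}
Theorem 2.1(3) of \cite{XFW} assumes \eqref{unif}, the bound $Q(H_k,1)=O(k^{-1/2})$, and \eqref{old} with $H_n$ in place of $F^{*n}$. Condition \eqref{KR} is the usual way to obtain that bound, through the Kolmogorov--Rogozin inequality. It holds in the i.i.d.\ case and under the conditional variance criterion of \cite[Remark 2.2]{XFW}. It cannot be replaced by the bound itself: Example \ref{ex} shows that one could then not even change $o$ to $O$ in \eqref{old}.
\end{remark}

By Theorem \ref{main}(1), the set in Question 2 is empty or equals $\{n,n+1,\ldots\}$. The next theorem shows that every $n$ occurs. Its case $n=2$ corresponds to the counterexamples of \cite{XFW,XWCY}.

\begin{thm}\label{every}
For any $\gamma\ge0$ and $n\ge2$ there is an absolutely continuous distribution $F$ on $[0,\infty)$ with the following properties.\\
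(1) $F^{*k}\notin\Lg\cup\OS$ for $1\le k<n$.\\
(2) $F^{*\tau}\in\Lg\cap\OS$ whenever $\Pp(\tau\ge n)>0$ and $p_k^{1/k}\to0$. In particular, this holds for $\tau\equiv k\ge n$ and for Poisson $\tau$.
\end{thm}

For an infinitely divisible $\mu$ with L\'evy measure $\nu$, let $\nu_1$ be the normalised restriction of $\nu$ to $(1,\infty)$.

\begin{remark}
For infinitely divisible $\mu\in\OS$, Watanabe \cite{W2H} considers $n_0=\min\{k:\nu_1^{*k}\in\OS\}$ and notes that no example with $n_0\ge3$ is known. The compound Poisson distribution with $\nu=F$ from Theorem \ref{every} has $n_0=n$. Indeed, $\nu_1$ dominates $F$ stochastically and $\nu_1\le F/\ov F(1)$, so $\ov{\nu_1^{*k}}\asymp\ov{F^{*k}}$ for each $k$, and $\asymp$ preserves $\OS$.
\end{remark}

\begin{thm}\label{levy}
Let $\gamma\ge0$.\\
(1) For any infinitely divisible $\mu$, the set $T(\mu,\gamma)$ is $\emptyset$, $(0,\infty)$, $(t_0,\infty)$ or $[t_0,\infty)$, where $0<t_0<\infty$.\\
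(2) If also $\mu\in\OS$, then $T(\mu,\gamma)$ is $\emptyset$ or $(0,\infty)$. Thus Hypotheses I and II of \cite{W2H} are true.\\
(3) For every $0<t_0<\infty$, each of $(t_0,\infty)$ and $[t_0,\infty)$ equals $T(\mu,\gamma)$ for some infinitely divisible $\mu$ on $[0,\infty)$. One can choose $\mu$ so that $\nu_1^{*k}\notin\Lg$ for all $k\ge1$.
\end{thm}

\begin{remark}
Taking $1<t_0<2$ in (3) disproves the Embrechts--Goldie conjecture for infinitely divisible distributions. Taking $t_0<1$ gives $\mu\in\Lg$ for which no power of $\nu_1$ lies in $\Lg$. In the counterexamples to Conjecture 3 of \cite{XFW} given there and in \cite{XWCY}, the square of the L\'evy spectral distribution already belongs to $\Lg$.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{noniid}}

We use four known facts. The first collects standard properties of $\Lg$; for its last assertion see \cite[Lemma 2.1]{Pa}.

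\begin{property}\label{P1}
Let $U\in\Lg$. Then $\ov U(x)=e^{-\gamma x+o(x)}$, and $\int_x^\infty\ov U(y)dy\sim\ov U(x)/\gamma$ if $\gamma>0$. If $\wh V(s)<\infty$ for some $s>\gamma$, then $\ov{U*V}(x)\sim\wh V(\gamma)\ov U(x)$.
\end{property}

\begin{property}[{\cite[Theorem 2.1(1)]{XFW}}]\label{P2}
If $U=V*V'\in\LL$, then $V(x,x+t]=o(\ov U(x))$ for all $t>0$, and $U*V\in\LL$.
\end{property}

\begin{property}[\cite{Ho}]\label{P3}
If $A$ is a sum of at most $k$ independent variables with values in $[0,1]$, then $\Pp(A-\E A>y)$ and $\Pp(A-\E A<-y)$ are at most $e^{-2y^2/k}$ for $y>0$.
\end{property}

\begin{property}[Wiener's theorem; see {\cite[Lemma 2.7]{W2H}}]\label{P4}
Let $\lambda$ be a finite measure whose Fourier transform has no real zeros. If $g$ is bounded and measurable and $\int g(z-y)\lambda(dy)=0$ for all $z$, then $g=0$ almost everywhere.
\end{property}

We also use the elementary bound $\ov{U*V}(x)\ge\ov U(0)\ov V(x)$. The plan is to estimate $\Delta_t\ov{H_k}(x)$ separately for $x\ge Ck$ and for large $k$. In the second range the error is exponentially small in $k$, instead of the $k^{-1/2}$ that leads to \eqref{old}.

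\subsection{The case $\gamma=0$}

The counting argument in the next lemma and in Lemma \ref{large} is adapted from proofs of ratio limit theorems for random walks \cite{CE,Ne,St}.

\begin{lemma}\label{swap}
Assume \eqref{KR} and let $t=h/2$. For each $0<\eps<1$ there is $\delta>0$ such that, for all sufficiently large $k$ and all real $x$,
\[
H_k(x,x+t]\le2\eps\ov{H_k}(x)+e^{-\delta k}.
\]
\end{lemma}

\begin{proof}
Let $d_i=1-Q(F_i,h)$. With probability at least $d_i$, the variable $X_i$ is at distance more than $t$ from a fixed median. Hence there is $a_i$ with
\[
\alpha_i=\Pp(X_i\le a_i)\ge d_i/2,\qquad\beta_i=\Pp(X_i\ge a_i+t)\ge d_i/2.
\]
Summing over $i\le k$ with $d_i>0$, put
\[
A=\sum_i\frac{d_i}{2\alpha_i}\I(X_i\le a_i),\qquad B=\sum_i\frac{d_i}{2\beta_i}\I(X_i\ge a_i+t).
\]
Both have mean $\lambda=\frac12\sum_{i\le k}d_i$, and $\lambda\ge ck$ for some $c>0$ and all large $k$. By independence,
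\[
\Pp(S_k>x\mid X_i\le a_i)\le\Pp(S_k-X_i>x-a_i)\le\Pp(S_k>x+t\mid X_i\ge a_i+t).
\]
Therefore $\E[A;S_k>x]\le\E[B;S_k>x+t]$. Let $\theta=e^{-2\eps^2c^2k}$. Since $A\ge0$ and $B\le k$, Property \ref{P3} gives
\[
(1-\eps)\lambda\big(\ov{H_k}(x)-\theta\big)\le(1+\eps)\lambda\ov{H_k}(x+t)+k\theta.
\]
Thus $H_k(x,x+t]\le2\eps\ov{H_k}(x)+(1+1/c)\theta$, and we may take $\delta=\eps^2c^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noniid}]
Decreasing $h$ preserves \eqref{KR}, so let $t=h/2\le1$. Fix $N\ge n$ with $p_N>0$. Then $\ov{H_\tau}(x)\ge p_N\ov{H_N}(x)=e^{o(x)}$. In $\sum_kp_kH_k(x,x+t]$, the terms with $k<N$ are $o(\ov{H_N}(x))$ by Property \ref{P2}. Apply \eqref{unif} for $N\le k\le x/C$ and Lemma \ref{swap} for $k>x/C$. We get
\[
H_\tau(x,x+t]\le o(\ov{H_\tau}(x))+2\eps\ov{H_\tau}(x)+e^{-\delta x/C}=(2\eps+o(1))\ov{H_\tau}(x).
\]
As $\eps$ is arbitrary, $H_\tau\in\LL$.
\end{proof}

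\begin{proof}[Proof of Theorem \ref{main} for $\gamma=0$]
Part (1) is known from \cite{XFW}; it follows from Property \ref{P2} by induction. For (2), note that \eqref{KR} holds because $F$ is non-degenerate. Condition \eqref{unif} is also known \cite{Al,LS,XFW}, and we include a short proof.

Choose $C>0$ with $H_l(y,y+1]\le\eps\ov{H_l}(y)$ for $y\ge C$ and $n\le l<2n$. Split $S_k$ into at most $k$ block sums $B_i$, each with between $n$ and $2n-1$ summands. For every real $y$, using this bound at $\max(y,C)$,
\[
\Pp(B_i>C,\ y<B_i\le y+1)\le\eps\Pp(B_i>C,\ B_i>y).
\]
If $S_k>x\ge Ck$, some block exceeds $C$. Decompose according to the first such block, condition on all the other blocks, and apply the last inequality. Summation gives \eqref{unif}, and Theorem \ref{noniid} applies.
\end{proof}

\subsection{The case $\gamma>0$}

The key step uses the classical identity $\E(S_n\mid S_k)=(n/k)S_k$. It transfers regularity from $S_n$ to $S_k$ with no information about $S_k-S_n$.

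\begin{lemma}\label{bias}
Let $\gamma>0$, $s=\gamma/2$, $U\in\Lg$, $t>0$ and $\eps>0$. There is $C=C(U,t,\eps)$ with the following property. Let $\xi,\eta$ be independent with distributions $U,V$, where $\wh V(s)<\infty$, and let $S=\xi+\eta$ have distribution $W$. Suppose that, for some $r\ge1$,
\begin{equation}\label{id}
\E[S;S>x]=r\,\E[\xi;S>x]\quad\mbox{for all }x.
\end{equation}
Then $|\Delta_t\ov W(x)|\le\eps\ov W(x)$ for all $x\ge Cr$.
\end{lemma}

\begin{proof}
The expectations in \eqref{id} converge absolutely, since $\E[|\xi|;S>x]\le e^{-sx}\wh V(s)\E[|\xi|e^{s\xi}]<\infty$ and $\wh W(s)<\infty$. Put
\[
\psi(y)=\E[\xi;\xi>y],\qquad\Psi(x)=\E[S;S>x],\qquad\Phi(x)=\sup_{y\ge0}e^{sy}\ov W(x+y)<\infty.
\]
Then $\Psi(x)=r\E\psi(x-\eta)$, and
\begin{equation}\label{Psi}
0\le\Psi(x)-x\ov W(x)=\int_x^\infty\ov W(y)dy\le\Phi(x)/s.
\end{equation}
Fix $0<\delta<1$ with $(1+2\delta)e^{-st}<1$ and $2\delta e^{st}\le\eps$. The constants $K_i$ below depend only on $U,t,\delta$.

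By Property \ref{P1}, $\psi(y)\sim y\ov U(y)$. Hence $|\Delta_t\psi(y)|\le\delta\psi(y)$ for $y\ge y_0$, say. For $y<y_0$, both $|\psi(y)|$ and $|\psi(y+t)|$ are at most $\E\xi^++y^-$, where $y^\pm=\max(\pm y,0)$. Also $\ov U(y)\ge\ov U(y_0)>0$ there. So, for all real $y$,
\[
|\Delta_t\psi(y)|\le\delta\psi(y)+K_1\big(\ov U(y)+y^-\big).
\]
Substitute $y=x-\eta$, take expectations and multiply by $r$. We have $\E\ov U(x-\eta)=\ov W(x)\le\Phi(x)$ and
\[
\E(\eta-x)^+=\int_x^\infty\ov V(y)dy\le\frac1{\ov U(0)}\int_x^\infty\ov W(y)dy\le\frac{\Phi(x)}{s\ov U(0)}.
\]
Thus $|\Delta_t\Psi(x)|\le\delta\Psi(x)+K_2r\Phi(x)$. Using \eqref{Psi} at $x$ and at $x+t$, we obtain for $x>0$
\[
x|\Delta_t\ov W(x)|\le\delta x\ov W(x)+K_3r\Phi(x).
\]
With $C=K_3/\delta$ this gives
\begin{equation}\label{boot}
|\Delta_t\ov W(x)|\le2\delta\Phi(x),\qquad x\ge Cr.
\end{equation}

It remains to compare $\Phi$ with $\ov W$. For $x\ge Cr$ and $y\ge0$, apply \eqref{boot} at $x+y$:
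\[
e^{s(y+t)}\ov W(x+y+t)\le(1+2\delta)e^{-st}e^{sy}\Phi(x+y)\le(1+2\delta)e^{-st}\Phi(x).
\]
Since $(1+2\delta)e^{-st}<1$, the supremum defining $\Phi(x)$ may be restricted to $0\le y\le t$. Hence $\Phi(x)\le e^{st}\ov W(x)$, and \eqref{boot} completes the proof.
\end{proof}

\begin{lemma}\label{large}
Let $\gamma>0$, $F^{*n}\in\Lg$ and $m<\infty$. For any $t,\eps>0$ there are $K,\delta>0$ such that, for all $k\ge n$ and all real $x$,
\[
|\Delta_t\ov{F^{*k}}(x)|\le\eps\ov{F^{*k}}(x)+Km^ke^{-\gamma x-\delta k}.
\]
\end{lemma}

\begin{proof}
Write $U=H_n$ and $q=\lfloor k/n\rfloor\ge k/(2n)$. Let $B_1,\ldots,B_q$ be the first $q$ sums of $n$ consecutive summands. Under $d\widetilde\Pp=m^{-k}e^{\gamma S_k}d\Pp$ they are i.i.d.\ with distribution $\widetilde U(dy)=m^{-n}e^{\gamma y}U(dy)$. Also $\Pp(A,S_k>x)\le m^ke^{-\gamma x}\widetilde\Pp(A)$ for any event $A$.

Choose $\theta\in(0,1)$ and $h>0$ with $\rho=e^{2\gamma h}(1+\theta)/(1-\theta)\le1+\eps$. Let $I$ be an interval with $\alpha=\widetilde U(I)>0$, and let $N_I$ be the number of $i\le q$ with $B_i\in I$. By symmetry, $\Pp(S_k>x,B_1\in I)=\E[N_I/q;S_k>x]$. Property \ref{P3}, applied under $\widetilde\Pp$, gives
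\begin{equation}\label{count}
\big|\Pp(S_k>x,B_1\in I)-\alpha\ov{H_k}(x)\big|\le\theta\alpha\ov{H_k}(x)+2m^ke^{-\gamma x-2\theta^2\alpha^2q}.
\end{equation}
For $u=\pm t$ take $I=(a,a+h]$ and $I'=(a+u+h,a+u+2h]$. As $U\in\Lg$ and $\gamma>0$, both have positive $U$-measure for a large fixed $a$. By independence,
\[
\Pp(S_k>x\mid B_1\in I)\le\Pp(S_k-B_1>x-a-h)\le\Pp(S_k>x+u\mid B_1\in I').
\]
Estimate the two outer terms by \eqref{count}, using
\[
\widetilde U(I)/U(I)\ge m^{-n}e^{\gamma a},\qquad\widetilde U(I')/U(I')\le m^{-n}e^{\gamma(a+u+2h)}.
\]
For suitable $K',\delta>0$ this yields
\[
\ov{H_k}(x)\le\rho e^{\gamma u}\ov{H_k}(x+u)+K'm^ke^{-\gamma x-\delta k}.
\]
Apply this with $u=t$ at $x$, and with $u=-t$ at $x+t$.
\end{proof}

The next lemma is needed only for case (c). It follows the method of Watanabe \cite{W19}, \cite[Lemma 3.4]{W2H}, without his assumption of generalised subexponentiality.

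\begin{lemma}\label{wiener}
Let $\gamma>0$, and let $U$ and $W=U*V$ belong to $\Lg$. Suppose that $\wh U(\gamma)<\infty$ and $\wh U(\gamma+iu)\ne0$ for all real $u$. Then $\Delta_t\ov V(x)=o(\ov W(x))$ for every $t>0$.
\end{lemma}

\begin{proof}
Take any $x_j\to\infty$. Recall that $\ov V\le\ov W/\ov U(0)$. By Helly's theorem, along a subsequence $\ov V(x_j+y)/\ov W(x_j)$ converges for all $y$ to a monotone function $v(y)$, with $0\le v(y)\le e^{-\gamma y}/\ov U(0)$. Let $\eta$ have distribution $V$, and write
\[
\ov W(x)=\int_{(-\infty,M]}\ov V(x-y)U(dy)+R(x),\qquad R(x)=\E\ov U\big(\max(M,x-\eta)\big).
\]
Let $\eps_M=\sup_{y\ge M}|\Delta_t\ov U(y)|/\ov U(y)$. Separating the cases $x-\eta\ge M$ and $x-\eta<M$ gives
\[
|\Delta_tR(x)|\le\eps_M\ov W(x)+e^{\gamma t}\ov U(M)\ov V(x-M).
\]
Put $x=x_j+z$, divide by $\ov W(x_j)$ and let $j\to\infty$. By $W\in\Lg$ and bounded convergence,
\[
\Big|\int_{(-\infty,M]}\Delta_tv(z-y)U(dy)\Big|\le e^{-\gamma z}\Big(\eps_M+e^{\gamma(t+M)}\ov U(M)/\ov U(0)\Big).
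\]
The right side tends to zero as $M\to\infty$. So Property \ref{P4} applies to $g(y)=e^{\gamma y}\Delta_tv(y)$ and the measure $e^{\gamma y}U(dy)$. It shows that $e^{\gamma y}v(y)$ is almost everywhere invariant under each shift, hence almost everywhere constant. Since $v$ is monotone, $v(y)=v(0)e^{-\gamma y}$ for all $y$. Thus $\Delta_t\ov V(x_j)/\ov W(x_j)\to\Delta_tv(0)=0$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\gamma>0$]
{\bf Proof of (1).} For $0\le s<\gamma$ we have $\wh F(s)^n=\wh{H_n}(s)<\infty$. By symmetry, $\E[X_i;S_k>x]$ does not depend on $i\le k$. So \eqref{id} holds with $\xi=S_n$, $S=S_k$ and $r=k/n$. Lemma \ref{bias} gives, for any $t,\eps>0$, a constant $C$ with
\begin{equation}\label{lin}
|\Delta_t\ov{H_k}(x)|\le\eps\ov{H_k}(x)\quad\mbox{for all }k\ge n,\ x\ge Ck.
\end{equation}
In particular, $H_k\in\Lg$ for each $k\ge n$.

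{\bf Proof of (3).} If $H_\tau\in\Lg$, then $\sum_kp_k\wh F(s)^k=\wh{H_\tau}(s)<\infty$ for $0\le s<\gamma$. Since $\wh F(s)\to m$ as $s\uparrow\gamma$, \eqref{root} follows.

Conversely, assume \eqref{root}. Fix $N\ge n$ with $p_N>0$. Then $\ov{H_\tau}(x)\ge p_N\ov{H_N}(x)=e^{-\gamma x+o(x)}$. We claim that
\begin{equation}\label{upper}
\sum_{k\ge n}p_k|\Delta_t\ov{H_k}(x)|=o(\ov{H_\tau}(x)).
\end{equation}
The terms with $k\le x/C$ contribute at most $\eps\ov{H_\tau}(x)$, by \eqref{lin}. If $m=\infty$, the others contribute at most $(1+e^{\gamma t})\Pp(\tau>x/C)=O(e^{-2\gamma x})$. If $m<\infty$, then by Lemma \ref{large} and \eqref{root} they contribute at most
\[
\eps\ov{H_\tau}(x)+Ke^{-\gamma x}\sum_{k>x/C}p_km^ke^{-\delta k}=\eps\ov{H_\tau}(x)+O\big(e^{-\gamma x-\delta x/(2C)}\big).
\]
This proves \eqref{upper} and settles case (a).

In cases (b) and (c), choose $N\ge2n-1$. It suffices to show that $\Delta_t\ov{H_k}=o(\ov{H_N})$ for $1\le k<n$; here $n\ge2$, so $N>n$. In case (b), $H_{N-1}\in\Lg$, and Fatou's lemma gives $\liminf\ov{H_N}/\ov{H_{N-1}}\ge m=\infty$. So $\ov{H_k}=O(\ov{H_{N-1}})=o(\ov{H_N})$. In case (c), part (1) allows us to apply Lemma \ref{wiener} with $U=H_n$ and $V=H_k$. It gives $\Delta_t\ov{H_k}=o(\ov{H_{n+k}})$, and $\ov{H_{n+k}}=O(\ov{H_N})$.
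\end{proof}

\section{Proofs of Theorems \ref{every} and \ref{levy}}

Like the examples in \cite{XFW}, ours place extra mass on widely separated scales. The following test excludes all the classes $\Lg$ at once.

\begin{lemma}\label{spike}
Let $V$ be a distribution. Suppose that there are $x_j\to\infty$, $r_j>0$ and $b>0$ with
\[
V(x_j-1,x_j)=o(r_j),\qquad V[x_j,\infty)=O(r_j),\qquad\liminf_{j\to\infty}V[x_j,x_j+b]/r_j>0.
\]
Then $V\notin\Lg$ for every $\gamma\ge0$.
\end{lemma}

\begin{proof}
We have $\ov V(x_j-1)\asymp r_j$. The first relation gives $\ov V(x_j-\frac12)\sim\ov V(x_j-1)$, which excludes $\gamma>0$. The last one excludes $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
Let $a_1=4$ and $a_{j+1}=a_j^{n+1}$. Define a continuous function $\rho$ on $[1,\infty)$ as follows. It equals $5$ on each $[a_j,(1+\frac1{2n})a_j]$, equals $4n+4$ outside the intervals $(a_j/2,(1+\frac1n)a_j)$, and is linear on the remaining pieces. Put
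\[
g(x)=\I(0\le x<1)+x^{-\rho(x)}\I(x\ge1),\qquad x_j=(n+\tfrac14)a_j,\qquad J_j=[x_j,x_j+1],
\]
\[
s_j=a_j^{-4n-2},\qquad\sigma(x)=\sum_js_j\I(x\in J_j),\qquad f=g+\sigma,\qquad F(dx)=ce^{-\gamma x}f(x)dx,
\]
where $c$ normalises $F$. Let $w=g+g^{*2}+\cdots+g^{*n}$ and $d(x)=x^{1-1/(4n)}$. We call a function $\varphi$ long-tailed if it is eventually positive and $\varphi(x+t)\sim\varphi(x)$ for each $t$.

{\bf Step 1.} Since $x\rho'(x)$ is bounded, $x(\log g)'(x)=O(\log x)$. Hence $g(\lambda u)/g(u)\to1$ uniformly in $0\le u\le x$ and $|\lambda-1|\le d(x)/x$. Scale all variables in the convolution integral by $\lambda=1-y/x$. For each $l\ge1$ this gives
\begin{equation}\label{flat}
g^{*l}(x-y)\sim g^{*l}(x)\quad\mbox{uniformly in }|y|\le d(x).
\end{equation}
In particular, $g^{*l}=O(g^{*(l+1)})$, and so $w=O(g^{*k})$ for $k\ge n$.

{\bf Step 2.} Consider the integral for $g^{*(n+1)}(x)$. By \eqref{flat}, the region where some variable is at most $d(x)$ contributes $O(g^{*n}(x))$. In the remaining region all variables exceed $d(x)$, and one is at least $x/(n+1)$. As $g(u)\le u^{-5}$, this region contributes
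\[
O\big(x^{-5}d(x)^{-4n}\big)=O(x^{-4n-4})=O(g(x)).
\]
Since $w$ is bounded away from zero on compact subsets of $[0,\infty)$, the ratio $g^{*(n+1)}/w$ is bounded on $[0,\infty)$. Hence so is $(g*w)/w$ and, by iteration, so is $(w*w)/w$.

{\bf Step 3.} For $x\in J_j$, the point $x/n$ is within $1/n$ of the midpoint of $[a_j,(1+\frac1{2n})a_j]$. Restricting all variables to this interval gives, for some $c_1>0$ and all large $j$,
\begin{equation}\label{bump}
g^{*n}(x)\ge c_1a_j^{n-1}a_j^{-5n}=c_1a_js_j,\qquad x\in J_j.
\end{equation}
So $\sigma=o(w)$. By Step 2, there is $K$ with $f^{*k}\le K^kw$ on $[0,\infty)$ for all $k\ge1$.

{\bf Proof of (2).} On $(0,\infty)$, the distribution $F^{*\tau}$ has density $e^{-\gamma x}\varphi(x)$, where $\varphi=\sum_{k\ge1}p_kc^kf^{*k}$. Steps 1 and 3 give $\varphi\asymp w$, with $\varphi/w$ bounded on $[0,\infty)$. By Step 2, $\varphi*\varphi=O(\varphi)$, so $F^{*\tau}\in\OS$.

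Let $f_M=g+\sigma\I(\,\cdot\le M)$ and $\varphi_M=\sum_{1\le k\le M}p_kc^kf_M^{*k}$. By \eqref{flat} and the binomial formula, $\varphi_M$ is long-tailed for large $M$. For $k\ge2$,
\[
0\le f^{*k}-f_M^{*k}\le k(f-f_M)*f^{*(k-1)},
\]
and $\sup(f-f_M)/w\to0$ as $M\to\infty$. With Steps 2 and 3, this gives $0\le\varphi-\varphi_M\le\eps_Mw$, where $\eps_M\to0$. As $\varphi\asymp w$, the function $\varphi$ is long-tailed. Consequently,
\[
e^{\gamma t}\ov{F^{*\tau}}(x+t)=\int_x^\infty e^{-\gamma y}\varphi(y+t)dy\sim\ov{F^{*\tau}}(x).
\]

{\bf Proof of (1).} Let $k<n$ and $r_j=e^{-\gamma x_j}s_j$. Let $E_j$ be the event that one of $X_1,\ldots,X_k$ lies in $J_j$. If $S_k>x_j-1\ge na_j$, then some summand exceeds $(1+\frac1n)a_j$. The integral of $f$ over $((1+\frac1n)a_j,\infty)\setminus J_j$ is
\[
O\big(a_j^{-4n-3}+a_{j+1}^{-4}\big)=o(s_j).
\]
Since $f$ is integrable and $F^{*k}(dx)=c^ke^{-\gamma x}f^{*k}(x)dx$, the same computation with the factor $e^{-\gamma x}\le e^{-\gamma(x_j-1)}$ yields $\Pp(S_k>x_j-1,E_j^c)=o(r_j)$. On $E_j$ we have $S_k\ge x_j$. Moreover,
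\[
\Pp(E_j)\le kF(J_j)\asymp r_j,\qquad F^{*k}[x_j,x_j+k]\ge F(J_j)\big(F[0,1]\big)^{k-1}.
\]
Lemma \ref{spike} gives $F^{*k}\notin\Lg$.

If $F^{*k}$ were in $\OS$, all its convolution powers would have tails $O(\ov{F^{*k}})$ \cite[Proposition 2.4]{SWa}. Then $\ov{F^{*n}}(x_j)=O(r_j)$, which contradicts \eqref{bump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
{\bf Proof of (1).} We must show that $a\in T(\mu,\gamma)$ and $b>a$ imply $b\in T(\mu,\gamma)$. For $\gamma=0$ and $b\le2a$, apply Property \ref{P2} with $U=\mu^{*a}$ and $V=\mu^{*(b-a)}$; then iterate.

For $\gamma>0$, let $Z$ be a L\'evy process with $Z_1$ distributed as $\mu$. By \cite[Theorem 25.17]{Sa}, $\E e^{zZ_t}=e^{t\kappa(z)}$ with $\kappa$ analytic in $0<{\rm Re}\,z<\gamma$. Differentiation gives
\[
\E\big[Z_be^{zZ_b}\big]=b\kappa'(z)e^{b\kappa(z)}=(b/a)\,\E\big[Z_ae^{zZ_b}\big].
\]
Uniqueness of Fourier transforms on the line ${\rm Re}\,z=\gamma/2$ yields \eqref{id} with $\xi=Z_a$, $S=Z_b$ and $r=b/a$. Now apply Lemma \ref{bias}.

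{\bf Proof of (2).} Watanabe \cite[Theorem 1.1(i)]{W2H} proved that, for infinitely divisible $\mu\in\OS$, the set $T(\mu,\gamma)$ is $\emptyset$, $(0,\infty)$ or $\{a,2a,3a,\ldots\}$ for some $a>0$. Part (1) excludes the third case.

{\bf Proof of (3).} By a linear change of time, we may take $t_0=1$. To obtain $(1,\infty)$, put $u_j=1$ and $v_j=1+1/j$. To obtain $[1,\infty)$, put $u_j=j/(j+1)$ and $v_j=1$. Let $\lambda_j=\gamma+1/j$. We construct
\[
Z_t=\sum_{j\ge1}\big(Y^j_t+x_jN^j_t\big)
\]
from independent processes. Here $N^j$ is a Poisson process of rate $s_j$, and $Y^j$ is a gamma process: $Y^j_t$ has the gamma distribution $\Gamma_{j,t}$ with shape $q_jt$ and rate $\lambda_j$. Let $Z^j$ be the sum of the first $j$ terms, with $Z^0=0$.

Suppose that the first $j-1$ terms are defined, and put $e_j=2^{-j}\min(1,s_1,\ldots,s_{j-1})$. Choose $0<q_j\le\min(1/2,\lambda_je_j)$. The variable $Z^{j-1}_{u_j}$ has a finite exponential moment of some order greater than $\lambda_j$. Also $\ov{\Gamma_{j,t}}(x)\asymp x^{q_jt-1}e^{-\lambda_jx}$. So, by Property \ref{P1},
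\[
\Pp\big(Z^{j-1}_{u_j}+Y^j_{u_j}>x-2\big)=O\big(\ov{\Gamma_{j,u_j}}(x)\big)=o\big(\ov{\Gamma_{j,v_j}}(x)\big).
\]
We can therefore choose $x_j>x_{j-1}+2$, with $x_0=0$, so large that $s_j:=2^{-j}\ov{\Gamma_{j,v_j}}(x_j)$ satisfies
\begin{equation}\label{choice}
s_jx_j\le e_j,\qquad\Pp\big(Z^{j-1}_{u_j}+Y^j_{u_j}>x_j-2\big)\le s_j/j.
\end{equation}
The $j$-th term has mean at most $2e_j$ at time 1. Hence $Z$ is a subordinator, and $\E(Z_1-Z^j_1)\le2^{1-j}s_j$. Let $\mu$ be the distribution of $Z_1$.

{\it Times with $t\le u_j$ for all large $j$.} By \eqref{choice} and Markov's inequality,
\begin{equation}\label{rest}
\Pp\big(Z_t-x_jN^j_t>x_j-1\big)\le s_j/j+2^{1-j}s_j=o(s_j).
\end{equation}
On $\{N^j_t\ge1\}$ we have $Z_t\ge x_j$, and this event has probability at most $ts_j$. Further,
\[
\Pp(x_j\le Z_t\le x_j+b)\ge\Pp(N^j_t=1)\,\Pp(Z_t\le b).
\]
Lemma \ref{spike}, with $r_j=s_j$ and $b$ large, gives $\mu^{*t}\notin\Lg$.

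The same test applies to $\nu_1^{*k}$. Let $\nu'$ be the restriction to $(1,\infty)$ of $\nu-s_j\delta_{x_j}$, where $\delta_x$ is the unit mass at $x$. In \eqref{rest} take $t=1/2$, and keep only the event of exactly $k$ jumps larger than 1. This gives $(\nu')^{*k}(x_j-1,\infty)=o(s_j)$. The remaining terms of $(\nu'+s_j\delta_{x_j})^{*k}$ are supported by $[x_j,\infty)$ and have total mass $O(s_j)$. One of them, $ks_j\delta_{x_j}*(\nu')^{*(k-1)}$, puts mass of order $s_j$ on $[x_j,x_j+b]$ for a large fixed $b$. Hence $\nu_1^{*k}\notin\Lg$.

{\it Times with $t\ge v_j$ for all large $j$.} Let $V_l$ be the distribution of $\sum_{j\ge1}Y^j_t+\sum_{j\le l}x_jN^j_t$. The L\'evy measure of $\sum_jY^j$ has density
\[
x^{-1}e^{-\gamma x}\sum_jq_je^{-x/j}.
\]
The last sum is long-tailed, because any finite number of its terms is negligible compared with the rest. So the normalised restriction of this measure to $(1,\infty)$ is in $\Lg$. By Theorem \ref{main} with $n=1$, so is the corresponding compound Poisson distribution. The remaining convolution factor of $V_l$ has a L\'evy measure with bounded support, hence all exponential moments. By Property \ref{P1}, $V_l\in\Lg$.

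Since $q_jv_j\le1$, the distribution $\Gamma=\Gamma_{j,v_j}$ has a non-increasing hazard rate on $(0,\infty)$. Therefore $\ov\Gamma(x_j)\ov\Gamma(y-x_j)\le\ov\Gamma(y)$ for all real $y$, that is,
\[
s_j\ov\Gamma(y-x_j)\le2^{-j}\ov\Gamma(y).
\]
This inequality is preserved when $\Gamma$ is convolved with any distribution. In particular, it holds for $V_{j-1}$ when $t\ge v_j$. Iterating it,
\[
\ov{V_j}(y)\le\sum_{i\ge0}\frac{(ts_j)^i}{i!}\ov{V_{j-1}}(y-ix_j)\le\exp(t2^{-j})\ov{V_{j-1}}(y).
\]
Hence $\ov{V_l}\le\ov{\mu^{*t}}\le\exp(t2^{-l})\ov{V_l}$ for all large $l$. Letting $l\to\infty$ gives $\mu^{*t}\in\Lg$. The two ranges of $t$ cover $(0,\infty)$, so $T(\mu,\gamma)$ is as claimed.
\end{proof}

\section{Appendix: on condition \eqref{KR}}

The following example justifies the last claim of Remark \ref{sharp}.

\begin{exam}\label{ex}
Let $\ov{F_1}(x)=x^{-3}$ for $x\ge1$. For $j\ge1$, let $X_{4^j}$ equal $4^j$ or $4^j+2^j$ with probability $1/2$ each. Let all other $X_i$, $i\ge2$, be zero.

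For $4^J\le k<4^{J+1}$, the variable $S_k-X_1$ is uniform on $2^J$ points with spacing 2. Hence $Q(H_k,1)\le2^{-J}\le2k^{-1/2}$. For $J\ge1$ the largest of these points, $b_J$, lies in $[4^J,2\cdot4^J]$. So $0\le S_k-X_1\le2k$, which gives $H_k\in\LL$ and \eqref{unif} with $n=1$.

Let $\Pp(\tau=4^J)=c\,32^{-J}$ for $J\in\{1,2,4,8,\ldots\}$, where $c$ is the normalising constant. Then
\[
\Pp(\tau>ax)=O(x^{-5/2})=O\big(x^{1/2}\ov{H_1}(x)\big)\quad\mbox{for all }a>0.
\]
For these $J$ we have $H_\tau(b_J,b_J+2]\ge\frac78c\,64^{-J}$. Separating the cases $\tau<4^J$, $\tau=4^J$ and $\tau>4^J$ gives
\[
\ov{H_\tau}(b_J)\le\ov{F_1}(b_J/2)+c\,64^{-J}\sum_{i\ge0}\ov{F_1}(2i)+O(32^{-2J})=O(64^{-J}).
\]
Therefore $H_\tau\notin\LL$.
\end{exam}

\end{document}
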